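\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\admis}{\mathcal{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dil}{\mathfrak{d}}
\newcommand{\dS}{\mathrm{d}_S}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Endpoint results on Damek--Ricci spaces]{Short Proofs of the Endpoint Results for Riesz Transforms on Damek--Ricci Spaces}
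\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardelli and Liu recently equipped every Damek--Ricci space with a regular Calder\'on--Zygmund structure. They showed that the first-order Riesz transforms of the distinguished Laplacian map the associated Hardy space $H^1$ into $L^1$ and that their adjoints do not, with the dual statements for $L^\infty$ and $\BMO$. We give short proofs of these results, for the same admissible sets and the same function spaces. The positive and the negative endpoint results both follow from one application of Gronwall's inequality to the differential equation of the spherical functions. Heat kernel estimates, asymptotics of the Riesz kernels and singular integral theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}

On a group of exponential growth, a large ball has negligible measure compared with its double, so balls are of no use for localising singular integrals. Hebisch and Steger \cite{HS03} overcame this on $ax+b$ groups by working with boxes whose base is exponentially long in terms of their height. Vallarino attached Hardy and $\BMO$ spaces to these boxes \cite{V09} and extended the Calder\'on--Zygmund (CZ) decomposition to Damek--Ricci spaces \cite{V07}. Conde Alonso, Martini and Vallarino \cite{CMV26} have since isolated the properties of a family of sets on which such a theory rests. Bernardelli and Liu \cite{BL26} constructed a family with these properties on every Damek--Ricci space and determined the endpoint behaviour of the Riesz transforms. The purpose of this paper is to give simpler proofs of their two theorems.

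Let $S=N\rtimes\RR$ be a Damek--Ricci space, with its left-invariant Riemannian distance $\dS$ and its right Haar measure $\rho$. All Lebesgue spaces on $S$ refer to $\rho$. Let $\admis$ be the family of admissible sets of \cite{BL26}, which is defined in Section \ref{sec:adm}. For $R\in\admis$ and a constant $\tau>0$, put
\[
R^*=\{\bx\in S:\dS(\bx,R)\le\tau\diam R\}.
\]
The first theorem says that $\admis$ makes $S$ a regular metric CZ space in the terminology of \cite{CMV26}.

\begin{theorem}[{\cite[Theorem 1.1]{BL26}}]\label{thm:CZ}
If $\tau$ is small enough, then:
\begin{enumerate}[label=(\alph*)]
\item $0<\rho(R)<\infty$ for all $R\in\admis$;
\item $S$ is the union of an increasing sequence of admissible sets;
\item every $R\in\admis$ is the disjoint union of its children, which are admissible and finite in number;
\item every point of $R\in\admis$ lies in descendants of $R$ of arbitrarily small diameter;
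\item $\rho(R)\lesssim\rho(R')$ whenever $R'$ is a child of $R\in\admis$;
\item $\rho(R^*)\lesssim\rho(R)$ for all $R\in\admis$.
\end{enumerate}
\end{theorem}

The family $\admis$ defines spaces $H^1(S)$ and $\BMO(S)$. Let $X_0,\dots,X_d$ be the standard orthonormal frame of left-invariant vector fields on $S$. The distinguished Laplacian and its Riesz transforms are
\[
\Delta=-\sum_{j=0}^dX_j^2,\qquad \Rz_j=X_j\Delta^{-1/2}.
\]
Liu and Martini \cite{LM26} proved that the $\Rz_j$ are bounded on $L^p(S)$ for $1<p<\infty$. The second theorem describes what happens at the endpoints.

\begin{theorem}[{\cite[Theorem 1.2]{BL26}}]\label{thm:main}
Let $j\in\{0,\dots,d\}$.
\begin{enumerate}
\item There are bounded extensions $\Rz_j:H^1(S)\to L^1(S)$ and $\Rz_j^*:L^\infty(S)\to\BMO(S)$.
\item There is no bounded extension $\Rz_j^*:H^1(S)\to L^1(S)$.
\item There is no bounded extension $\Rz_j:L^\infty(S)\to\BMO(S)$.
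\end{enumerate}
\end{theorem}

In \cite{BL26}, part (1) is obtained by inserting the weighted heat kernel estimates of \cite{LM26} into the singular integral theorem of \cite{CMV26}. Part (2) starts from the asymptotics of the kernels of the $\Rz_j^*$, also taken from \cite{LM26}, and treats three types of vector field by separate computations. The earlier negative results on $ax+b$ groups, due to Sj\"ogren and Vallarino \cite{SV08} and to Martini \cite{M23}, likewise rest on explicit information about the kernels.

Our proof uses only the classical facts listed in Section \ref{sec:prel}. Multiplying the spherical functions by the square root of the modular function gives solutions $g_\lambda$ of $\Delta g_\lambda=\lambda^2g_\lambda$. A single energy inequality (Lemma \ref{lem:eigen}) controls both $\nabla g_\lambda$ and $\lambda g_\lambda$. The bound on $\nabla g_\lambda$, together with finite propagation speed, gives (1). The bound on $\lambda g_\lambda$ gives (2), for all $j$ at once. Indeed, if $\Rz_j^*a$ is integrable, then
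\[
\int_Sa\,X_jg_0\dd\rho=\lim_{\lambda\to0^+}\int_S(\Rz_j^*a)\,\lambda g_\lambda\dd\rho=0
\]
by dominated convergence. This cannot hold for all test functions $a$ of mean zero, because $X_jg_0$ is not constant. For Theorem \ref{thm:CZ}, we write all the cubes of \cite{BL26} as one two-parameter family, so that large and small sets are handled by the same estimate.

Several ingredients are borrowed. The admissible sets and their splitting rules are those of \cite{BL26}, and the tile behind them is due to Strichartz \cite{S92}. The use of spherical analysis for $\Delta$ goes back to \cite{CGHM94,A95}. Gradient bounds in $L^1$ like the one in Lemma \ref{lem:P} are known for the heat kernel \cite{HS03,V07,LM26}. The work closest to that lemma is by M\"uller and Vallarino \cite{MV10}, who estimate gradients of spectrally localised kernels through the inverse Abel transform. Splitting a Riesz transform by means of the wave equation follows Sikora \cite{Si04}, and the Gronwall argument is the usual one for a short-range potential on a half-line. We have not found the argument for (2) in the literature. It is modelled on the Euclidean proof that a function with integrable Riesz transforms has mean zero.

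\subsection*{Notation}
The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $S$ and $\tau$. We write $\|\cdot\|_p$ for the norm of $L^p(S)$, $|\bx|$ for the distance from $\bx$ to the identity $e$, and $B_s$ for the closed ball $\{|\bx|\le s\}$.

\section{Preliminaries}\label{sec:prel}

\subsection{Damek--Ricci spaces}
The facts in this subsection can be found in \cite{DR92,ADY96}. Let $\mathfrak n=\mathfrak v\oplus\mathfrak z$ be an $H$-type algebra, and identify its layers with $\RR^{d_1}$ and $\RR^{d_2}$ through orthonormal bases. Then $|[x,x']|\le|x||x'|$ for $x,x'\in\mathfrak v$. One of the two layers may be trivial. Put $d=d_1+d_2\ge1$ and $Q=d_1/2+d_2$. The group $N$ is $\mathfrak v\times\mathfrak z$ with the product $(x,z)(x',z')=(x+x',z+z'+\frac12[x,x'])$, and the dilations $\dil_t(x,z)=(t^{1/2}x,tz)$ are automorphisms of $N$.

The group $S$ is $N\times\RR$ with the product
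\begin{equation}\label{eq:law}
(x,z,u)(x',z',u')=\bigl(x+\ee^{u/2}x',\ z+\ee^uz'+\tfrac12\ee^{u/2}[x,x'],\ u+u'\bigr).
\end{equation}
The measure $\rho$ is Lebesgue measure, the modular function is $\delta(x,z,u)=\ee^{-Qu}$, and $\delta\rho$ is the Riemannian volume. For $\phi\ge0$ and $\by\in S$,
\begin{equation}\label{eq:haar}
\int_S\delta(\by)\phi(\by^{-1}\bx)\dd\rho(\bx)=\int_S\phi\dd\rho=\int_S\delta(\bx)\phi(\bx^{-1}\by)\dd\rho(\bx).
\end{equation}
If $e_1,\dots,e_{d_1}$ is the basis of $\mathfrak v$, the orthonormal frame is
\[
X_0=\partial_u,\qquad X_j=\ee^{u/2}\bigl(\partial_{x_j}+\tfrac12[x,e_j]\cdot\nabla_z\bigr),\qquad X_{d_1+i}=\ee^u\partial_{z_i},
\]
where $1\le j\le d_1$ and $1\le i\le d_2$. These fields are skew-symmetric with respect to $\rho$, and we write $\nabla=(X_0,\dots,X_d)$.

The distance $r=|\bx|$ of $\bx=(x,z,u)$ from $e$ is given by \cite[(2.18)]{ADY96}:
\begin{equation}\label{eq:D}
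D(\bx):=\ee^u\cosh^2\frac r2=\frac14\Bigl[\Bigl(1+\ee^u+\frac{|x|^2}4\Bigr)^2+|z|^2\Bigr].
\end{equation}
Equivalently,
\begin{equation}\label{eq:sinh}
4\sinh^2\frac r2=4\sinh^2\frac u2+\frac{1+\ee^{-u}}2|x|^2+\ee^{-u}\Bigl(\frac{|x|^4}{16}+|z|^2\Bigr).
\end{equation}
Each term on the right is at most the left-hand side, so
\begin{equation}\label{eq:coord}
|u|\le r,\qquad|x|\le\sqrt8\,\sinh\frac r2,\qquad|z|\le\ee^r-1.
\end{equation}

\subsection{Functions of the Laplacian}
The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(S)$, and $\|\nabla f\|_2=\|\sqrt\Delta f\|_2$. Since $\rho(S)=\infty$, it is injective, and each $\Rz_j$ is a contraction on $L^2(S)$. The heat semigroup $\ee^{-t\Delta}$ is contractive on $L^1(S)$. The wave equation has \emph{finite propagation speed}: $\cos(\sigma\sqrt\Delta)f$ is supported within distance $|\sigma|$ of the support of $f$ \cite{CGT82,Si04}.

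The positive Laplace--Beltrami operator is $L=\Delta+QX_0$, whence
\[
\Delta=\delta^{1/2}(L-Q^2/4)\,\delta^{-1/2}.
\]
For $\lambda\ge0$, the spherical function $\varphi_\lambda$ is the smooth radial solution of $L\varphi=(\lambda^2+Q^2/4)\varphi$ with $\varphi(e)=1$. It is real and depends continuously on $\lambda$. As a function of $r$, it satisfies
\begin{equation}\label{eq:radial}
\varphi_\lambda''+\Bigl(\frac d2\coth\frac r2+\frac{d_2}2\tanh\frac r2\Bigr)\varphi_\lambda'+\Bigl(\lambda^2+\frac{Q^2}4\Bigr)\varphi_\lambda=0,\qquad\varphi_\lambda'(0)=0.
\end{equation}

We use the spherical inversion formula in the following form; see \cite[Section 2]{ADY96} and \cite[Sections 2--3]{MV10}. If $m$ is even and $\widehat m\in C_c^\infty(\RR)$, then the integral kernel of $m(\sqrt\Delta)$ with respect to $\rho$ is
\begin{equation}\label{eq:inv}
\delta(\bx)^{1/2}\delta(\by)^{1/2}\int_0^\infty m(\lambda)\,\varphi_\lambda(\dS(\bx,\by))\,\nu(\lambda)\dd\lambda.
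\end{equation}
Here the Plancherel density is, for some constant $c_S>0$,
\begin{equation}\label{eq:nu}
\nu(\lambda)=c_S\left|\frac{\Gamma(\frac Q2+i\lambda)\,\Gamma(\frac{d_1}4+\frac12+i\lambda)}{\Gamma(2i\lambda)}\right|^2\lesssim\lambda^2(1+\lambda)^{d-2},
\end{equation}
the inequality being a consequence of Stirling's formula.

\section{Cubes on \texorpdfstring{$H$}{H}-type groups}

Given $x\in[0,\infty)^{d_1}$, expand its coordinates in base two, using terminating expansions where possible. This gives $x=\sum_{k\in\ZZ}x^{(k)}$ with $x^{(k)}\in\{0,2^k\}^{d_1}$. Define the Borel function
\[
\Phi(x)=\frac12\sum_{k>l}[x^{(k)},x^{(l)}].
\]
Since $\sum_k|x^{(k)}|\le x_1+\dots+x_{d_1}$, the series converges and $|\Phi(x)|\lesssim|x|^2$. Clearly $\Phi(2x)=4\Phi(x)$.

\begin{definition}
For $\alpha\in2^{\ZZ}$ and $\beta>0$, let
\[
T(\alpha,\beta)=\{(x,\Phi(x)+z):x\in[0,\alpha)^{d_1},\ z\in[0,\beta)^{d_2}\}\subseteq N.
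\]
\end{definition}

\begin{lemma}\label{lem:cubes}
The sets $T(\alpha,\beta)$ have the following properties.
\begin{enumerate}
\item $T(\alpha,\beta)$ has measure $\alpha^{d_1}\beta^{d_2}$, and its points satisfy $|x|\lesssim\alpha$ and $|z|\lesssim\alpha^2+\beta$.
\item $T(\alpha,\beta)$ is a disjoint union of $2^{d_1}$ left translates of $T(\alpha/2,\beta)$, and also of $2^{d_2}$ left translates of $T(\alpha,\beta/2)$:
\[
T(\alpha,\beta)=\bigsqcup_{c\in\{0,\alpha/2\}^{d_1}}(c,0)\,T(\alpha/2,\beta)=\bigsqcup_{w\in\{0,\beta/2\}^{d_2}}(0,w)\,T(\alpha,\beta/2).
\]
\item Every compact subset of $N$ lies in a left translate of $T(\alpha,\alpha^2/2)$ for all sufficiently large $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Fubini's theorem and the bound on $\Phi$.

If $c\in\{0,\alpha/2\}^{d_1}$ and $y\in[0,\alpha/2)^{d_1}$, then $c$ is the leading digit of $c+y$, so $\Phi(c+y)=\Phi(y)+\frac12[c,y]$. In other words, $(c,0)(y,\Phi(y)+z)=(c+y,\Phi(c+y)+z)$. This is the first decomposition in (2). The second holds because $(0,w)$ is central.

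For small $\varepsilon>0$ we have $|\Phi|\le1/8$ on $[0,\varepsilon)^{d_1}$. Hence $T(1,1/2)$ contains $(0,\varepsilon)^{d_1}\times(\frac18,\frac38)^{d_2}$ and has an interior point $p$. The set $\dil_{\alpha^2}(p^{-1}T(1,1/2))$ is a left translate of $T(\alpha,\alpha^2/2)$, and it is a dilate of a fixed neighbourhood of the identity. This proves (3).
\end{proof}

\begin{remark}\label{rem:cubes}
The set $T(1,1/2)$ is Strichartz's tile, and the functions $A_j$ of \cite[Section 3]{BL26} are the components of $2\Phi$ on $[0,1)^{d_1}$. The cube $\mathcal Q^{k,h}_\gamma$ of \cite{BL26} is $\gamma\,T(2^{-k-h},2^{-2k-h-1})$, in both the sub-Riemannian case $h=0$ and the Riemannian case $h>0$. We never need to tile all of $N$, so no integrality of the structure constants is required.
\end{remark}

\section{Admissible sets}\label{sec:adm}

A \emph{box} is a set of the form
\[
R=\gamma\,T(\alpha,\beta)\times[v-\ell,v)\subseteq S,\qquad\gamma\in N,\quad v\in\RR,\quad\ell>0.
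\]
Its \emph{normalised sides} are $\ta=\ee^{-v/2}\alpha$ and $\tb=\ee^{-v}\beta$. To \emph{halve $\alpha$} or \emph{halve $\beta$} means to partition $R$ as in Lemma \ref{lem:cubes}(2), and to \emph{halve $\ell$} means to bisect the interval. Each of these operations partitions a box into boxes of equal measure.

\begin{definition}\label{def:adm}
A box is \emph{large} if
\begin{equation}\label{eq:large}
\beta=\alpha^2/2,\qquad\ell\in\{1,2,4,\dots\},\qquad\ee^{\ell/4}\le\ta<\ee^{2\ell}.
\end{equation}
The \emph{children} of a large box are obtained as follows.
\begin{enumerate}[label=(C\arabic*)]
\item If $\ta\ge2\ee^{\ell/4}$, halve $\alpha$ once and $\beta$ twice.
\item If $\ta<2\ee^{\ell/4}$ and $\ell\ge2$, halve $\ell$.
\item If $\ta<2\ee^{\ell/4}$ and $\ell=1$, halve each of $\alpha$, $\beta$ and $\ell$.
\end{enumerate}
In case (C3) we call the box a \emph{transition box}. A box is \emph{small} if it arises from a transition box by halving each of $\alpha,\beta,\ell$ the same positive number of times. Its children are obtained by doing so once more. The family $\admis$ consists of the large and the small boxes.
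\end{definition}

By Remark \ref{rem:cubes}, these are exactly the admissible sets and the children of \cite[Section 4]{BL26}. In the notation used there, a large box has $\alpha=2^{-k}$, $u_I=v-\ell/2$ and $r_I=\ell/2$, and the last condition in \eqref{eq:large} reads $\ee^{u_I/2+r_I}\le2^{-k}<\ee^{u_I/2+9r_I/2}$.

Put $\ell_*=\min\{\ell,1\}$. Every admissible set satisfies
\begin{equation}\label{eq:shape}
\ell_*\ee^{\ell/4}\le\ta\le5\ell_*\ee^{2\ell},\qquad\tb=\frac{\ta^2}{2\ell_*}.
\end{equation}
For large boxes this is contained in \eqref{eq:large}. A small box coming from a transition box with parameters $\alpha_0,v_0$ has $\alpha=\ell\alpha_0$, $\beta=\ell\alpha_0^2/2$ and $0\le v_0-v<1$. Hence $\beta=\alpha^2/(2\ell)$ and $\ee^{1/4}\le\ta/\ell<2\ee^{3/4}<5$, which gives \eqref{eq:shape}. In particular, an admissible set determines its parameters even when one layer is trivial, so its children are well defined.

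\begin{proposition}\label{prop:geom}
Every $R\in\admis$ satisfies
\[
\diam R\lesssim\ell,\qquad\rho\bigl(\{\bx\in S:\dS(\bx,R)<\ell/2\}\bigr)\lesssim\rho(R).
\]
\end{proposition}

\begin{proof}
Left translations preserve distances and ratios of measures. Translating by $(\gamma,v)^{-1}$, we may replace $R$ by
\[
R_0=\dil_{\ee^{-v}}T(\alpha,\beta)\times[-\ell,0).
\]
By Lemma \ref{lem:cubes}(1) and the inequality $\ta^2\le2\tb$, we have $\rho(R_0)=\ta^{d_1}\tb^{d_2}\ell$, and the points $\bx=(x,z,u)$ of $R_0$ satisfy
\[
|x|\lesssim\ta,\qquad|z|\lesssim\tb,\qquad-\ell\le u<0.
\]
Now \eqref{eq:sinh} and \eqref{eq:shape} give $\sinh^2(|\bx|/2)\lesssim\ell_*^2\ee^{9\ell}$. Thus $|\bx|\lesssim\ell$, which is the first assertion.

A point at distance less than $\ell/2$ from $R_0$ is a product $\bx\bx'$ with $\bx\in R_0$ and $\bx'=(x',z',u')\in B_{\ell/2}$. By \eqref{eq:coord} and \eqref{eq:shape},
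\[
|x'|\lesssim\ell_*\ee^{\ell/4}\le\ta,\qquad|z'|\le\ell_*\ee^{\ell/2}\le2\tb,\qquad|u'|\le\ell/2.
\]
Since $u<0$, the group law \eqref{eq:law} shows that the three components of $\bx\bx'$ are $O(\ta)$, $O(\tb)$ and $O(\ell)$. The set of such points has measure $O(\ta^{d_1}\tb^{d_2}\ell)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Every compact subset of $S$ lies in an admissible set.
\end{lemma}

\begin{proof}
Let $\ell$ be a large power of $2$. Take $v=\ell/2$, $\alpha\in2^{\ZZ}\cap[\ee^\ell,2\ee^\ell)$ and $\beta=\alpha^2/2$. Then $\ee^{3\ell/4}\le\ta<2\ee^{3\ell/4}$, so \eqref{eq:large} holds. By Lemma \ref{lem:cubes}(3), we can choose $\gamma$ so that the box contains the given compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Part (a) is clear. Admissible sets are bounded, so (b) follows by applying Lemma \ref{lem:compact} repeatedly.

For (c), we must check that children are admissible. For transition and small boxes this holds by definition, and in case (C1) the children plainly satisfy \eqref{eq:large}. In case (C2), a child has $\ell'=\ell/2\ge1$ and $\ta'\in\{\ta,\ee^{\ell/4}\ta\}$. Hence, as in \cite{BL26},
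\[
\ee^{\ell'/4}\le\ta'<2\ee^{\ell/2}\le\ee^{\ell}=\ee^{2\ell'},
\]
and the child is large. There are at most $2^{d_1+2d_2+1}$ children, all of the same measure. This proves (c) and (e).

Rule (C1) halves $\ta$ and keeps $\ell$ fixed, so it can be applied only finitely many times in a row. Every other step halves $\ell$. Thus $\ell\to0$ along the chain of descendants containing a given point, and (d) follows from Proposition \ref{prop:geom}. The same proposition gives (f), once $\tau$ is so small that $\tau\diam R<\ell/2$ for all $R\in\admis$.
\end{proof}

\begin{definition}
An \emph{atom} is a function $a$ that vanishes outside some $R\in\admis$ and satisfies $\|a\|_\infty\le\rho(R)^{-1}$ and $\int a\dd\rho=0$. The space $H^1(S)$ consists of the sums $f=\sum_ic_ia_i$, where the $a_i$ are atoms and $\sum_i|c_i|<\infty$. Its norm is the infimum of $\sum_i|c_i|$. The space $\BMO(S)$ consists of the locally integrable functions $h$, modulo constants, such that
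\[
\|h\|_{\BMO}=\sup_{R\in\admis}\frac1{\rho(R)}\int_R|h-h_R|\dd\rho<\infty,
\]
where $h_R$ is the mean of $h$ on $R$.
\end{definition}

These are the spaces of \cite{BL26}. The normalisation of atoms used there changes the $H^1$ norm by a factor of at most $2$.

\section{The Riesz transforms at the endpoints}

For $\lambda\ge0$, define
\[
g_\lambda=\delta^{1/2}\varphi_\lambda,\qquad\text{so that}\qquad\Delta g_\lambda=\lambda^2g_\lambda,\quad g_\lambda(e)=1.
\]
All three parts of Theorem \ref{thm:main} rest on the following lemma.

\begin{lemma}\label{lem:eigen}
For all $\lambda\ge0$, $\bx\in S$ and $s>0$,
\begin{gather}
|g_\lambda(\bx)|\lesssim(1+\lambda)(1+|\bx|)\,D(\bx)^{-Q/2},\label{eq:g1}\\
\lambda\,|g_\lambda(\bx)|\lesssim1+\lambda,\label{eq:g2}\\
\int_{B_s}|\nabla g_\lambda|\dd\rho\lesssim(1+\lambda)\min\{s^{d+1},s^2\}.\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\psi(r)=\cosh^Q(r/2)\,\varphi_\lambda(r)$, so that $g_\lambda=D^{-Q/2}\psi(r)$ by \eqref{eq:D}. Substitution in \eqref{eq:radial} gives
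\[
\psi''+\frac d{\sinh r}\,\psi'+\lambda^2\psi=V\psi,\qquad V(r)=\frac{Q(d_1+2)}{8\cosh^2(r/2)},
\]
with $\psi(0)=1$ and $\psi'(0)=0$. Let $E=(1+\psi'^2+\lambda^2\psi^2)^{1/2}$ and $\overline E(r)=\max_{[0,r]}E$. The coefficient of $\psi'$ is positive, so $EE'\le V\psi\psi'$, and hence $E'\le V|\psi|$. Also $|\psi(r)|\le(1+r)\overline E(r)$. Therefore
\[
\overline E(r)\le1+\lambda+\int_0^r(1+t)V(t)\,\overline E(t)\dd t.
\]
As $(1+t)V(t)$ is integrable on $(0,\infty)$, Gronwall's inequality yields $\overline E\lesssim1+\lambda$. Thus
\begin{equation}\label{eq:psi}
|\psi'(r)|+\lambda|\psi(r)|+\frac{|\psi(r)|}{1+r}\lesssim1+\lambda.
\end{equation}
Since $D\ge1/4$, this proves \eqref{eq:g1} and \eqref{eq:g2}.

Now let $t=|x|+|z|^{1/2}$ and $W=1+\ee^{u/2}+t$, so that $D\asymp W^4$. Differentiating \eqref{eq:D}, we find
\begin{gather*}
X_0D=\tfrac12\ee^u\bigl(1+\ee^u+\tfrac14|x|^2\bigr),\qquad X_{d_1+i}D=\tfrac12\ee^uz_i,\\
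X_jD=\tfrac14\ee^{u/2}\Bigl(\bigl(1+\ee^u+\tfrac14|x|^2\bigr)x_j+[x,e_j]\cdot z\Bigr)\qquad(1\le j\le d_1).
\end{gather*}
Hence $|\nabla D|\lesssim\ee^{u/2}W^3$. By \eqref{eq:psi} and $|\nabla r|=1$,
\begin{equation}\label{eq:grad}
|\nabla g_\lambda|\lesssim(1+\lambda)\bigl[W^{-2Q}+(1+r)\,\ee^{u/2}W^{-2Q-1}\bigr].
\end{equation}
If $s\le1$, the bracket is bounded on $B_s$ and $\rho(B_s)\lesssim s^{d+1}$, so \eqref{eq:g3} holds. If $s\ge1$, then $|u|\le s$ and $t\le C\ee^{s/2}$ on $B_s$, by \eqref{eq:coord}. In polar coordinates on $N$, Lebesgue measure becomes a multiple of $t^{2Q-1}\dd t$, and $2Q\ge1$. For each fixed $u$, the integral of the bracket over the corresponding slice of $B_s$ is therefore at most a constant times
\[
\int_0^{C\ee^{s/2}}\frac{\mathrm dt}{1+t}+s\int_0^\infty\frac{\ee^{u/2}\dd t}{(\ee^{u/2}+t)^2}\lesssim s.
\]
Integration over $|u|\le s$ gives \eqref{eq:g3}.
\end{proof}

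\subsection{\texorpdfstring{$H^1$--$L^1$}{H1-L1} boundedness of \texorpdfstring{$\Rz_j$}{Rj}}
Fix a real even function $\eta$ such that $\widehat\eta$ is smooth and supported in $[-1,1]$, and $\int_0^\infty\eta^2=1$. Put $P_s=\eta(s\sqrt\Delta)$ for $s>0$. Since $P_s$ is a superposition of the operators $\cos(\sigma\sqrt\Delta)$ with $|\sigma|\le s$, it moves supports by at most $s$.

\begin{lemma}\label{lem:P}
The operators $P_s$ are bounded on $L^1(S)$, locally uniformly in $s>0$, and
\[
\|X_jP_sf\|_1\lesssim s^{-1}\|f\|_1\qquad(f\in L^1(S)).
\]
If moreover $f$ has mean zero and vanishes outside a bounded set $\Omega$, then
\[
\|P_sf\|_1\lesssim s^{-1}\diam(\Omega)\,\|f\|_1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inv}, the integral kernel of $P_s$ is
\[
K_s(\bx,\by)=\delta(\by)k_s(\by^{-1}\bx)=\delta(\bx)k_s(\bx^{-1}\by),\qquad k_s=\int_0^\infty\eta(s\lambda)\,g_\lambda\,\nu(\lambda)\dd\lambda.
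\]
The function $k_s$ is supported in $B_s$, and it is of class $C^1$ by \eqref{eq:g1} and \eqref{eq:grad}. By \eqref{eq:g1}, $\|k_s\|_1$ is locally bounded in $s$. By \eqref{eq:g3} and \eqref{eq:nu},
\begin{align*}
\|\nabla k_s\|_1&\lesssim\min\{s^{d+1},s^2\}\int_0^\infty|\eta(s\lambda)|\,(\lambda^2+\lambda^{d+1})\dd\lambda\\
&\lesssim\min\{s^{d+1},s^2\}\,(s^{-3}+s^{-d-2})\lesssim s^{-1}.
\end{align*}
Left-invariance of $\nabla$ and \eqref{eq:haar} show that, for every $\by$,
\[
\int_S|K_s(\bx,\by)|\dd\rho(\bx)=\|k_s\|_1
\]
and
\[
\int_S|\nabla_\bx K_s(\bx,\by)|\dd\rho(\bx)=\int_S|\nabla_\by K_s(\bx,\by)|\dd\rho(\bx)=\|\nabla k_s\|_1.
\]
The first two assertions follow. Integrating $\nabla_\by K_s$ along a minimising geodesic gives
\[
\int_S|K_s(\bx,\by)-K_s(\bx,\by_0)|\dd\rho(\bx)\lesssim s^{-1}\dS(\by,\by_0).
\]
For the last assertion, take $\by_0\in\Omega$ and write
\[
P_sf(\bx)=\int_\Omega\bigl(K_s(\bx,\by)-K_s(\bx,\by_0)\bigr)f(\by)\dd\rho(\by).\qedhere
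\]
\end{proof}

For a compact interval $I\subseteq(0,\infty)$, the spectral theorem gives
\begin{equation}\label{eq:trunc}
\int_IX_jP_s^2\dd s=\Rz_j\,m_I(\sqrt\Delta),\qquad m_I(\lambda)=\int_{\lambda I}\eta^2\in[0,1].
\end{equation}
Let $\Rz_j^M$ be this operator for $I=[1/M,M]$. It is bounded on $L^1(S)$ by Lemma \ref{lem:P}, and $\Rz_j^M\to\Rz_j$ strongly on $L^2(S)$ as $M\to\infty$.

\begin{proposition}\label{prop:atom}
Let $f\in L^2(S)$ have mean zero and vanish outside $R\in\admis$. Then $\Rz_j^Mf\to\Rz_jf$ in $L^1(S)$, and
\[
\|\Rz_jf\|_1\le\sup_{M>1}\|\Rz_j^Mf\|_1\lesssim\rho(R)^{1/2}\|f\|_2.
\]
\end{proposition}

\begin{proof}
Split the integral defining $\Rz_j^Mf$ at $s_0=\frac\tau2\diam R$.

The part with $s\le s_0$ is supported in $R^*$. By \eqref{eq:trunc}, it has $L^2$ norm at most $\|f\|_2$ and converges in $L^2$ as $M\to\infty$. By the Cauchy--Schwarz inequality and Theorem \ref{thm:CZ}(f), it converges in $L^1$, and its $L^1$ norm is at most $\rho(R^*)^{1/2}\|f\|_2\lesssim\rho(R)^{1/2}\|f\|_2$.

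The other part converges absolutely in $L^1$. Indeed, by Lemma \ref{lem:P},
\[
\int_{s_0}^\infty\|X_jP_s(P_sf)\|_1\dd s\lesssim\int_{s_0}^\infty\frac{\diam R}{s^2}\,\|f\|_1\dd s\lesssim\|f\|_1\le\rho(R)^{1/2}\|f\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $f=\sum_ic_ia_i\in H^1(S)$. Since $\Rz_j^M$ is bounded on $L^1(S)$, we have $\Rz_j^Mf=\sum_ic_i\Rz_j^Ma_i$. By Proposition \ref{prop:atom} and dominated convergence for series, $\Rz_j^Mf$ converges in $L^1(S)$ to a limit of norm $O(\sum_i|c_i|)$. The limit depends only on $f$, and it equals $\Rz_jf$ when $f\in L^2(S)$. This is the required extension of $\Rz_j$.

Now let $g\in L^\infty(S)$. By Proposition \ref{prop:atom} and Lemma \ref{lem:compact}, for every $s>0$ the functional $f\mapsto\int(\Rz_jf)\,\overline g\dd\rho$ is bounded on the mean-zero functions in $L^2(B_s)$. The functions representing it on different balls agree up to constants. Hence there is $h\in L^2_{\mathrm{loc}}(S)$, unique modulo constants, such that
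\[
\int_S(\Rz_jf)\,\overline g\dd\rho=\int_Sf\,\overline h\dd\rho
\]
for all compactly supported $f\in L^2(S)$ of mean zero. If $g\in L^2(S)$, then $h=\Rz_j^*g$ modulo constants. Taking $f=(h-h_R)\mathbf 1_R$ and using Proposition \ref{prop:atom}, we get
\[
\|h-h_R\|_{L^2(R)}\lesssim\rho(R)^{1/2}\|g\|_\infty\qquad(R\in\admis).
\]
Thus $\|h\|_{\BMO}\lesssim\|g\|_\infty$, and $g\mapsto h$ is the required extension of $\Rz_j^*$.
\end{proof}

\subsection{\texorpdfstring{$H^1$--$L^1$}{H1-L1} unboundedness of \texorpdfstring{$\Rz_j^*$}{Rj*}}
The obstruction is the following cancellation property.

\begin{lemma}\label{lem:obstruction}
Let $F\in L^1(S)\cap L^2(S)$ belong to the domain of $\sqrt\Delta$, and suppose that $f=\sqrt\Delta F\in C_c^\infty(S)$. Then $\int_Sfg_0\dd\rho=0$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Then $g_\lambda$ is bounded by \eqref{eq:g2}, so $\Lambda(w)=\int wg_\lambda\dd\rho$ is a bounded functional on $L^1(S)$. We first check that
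\begin{equation}\label{eq:poisson}
\Lambda(\ee^{-t\sqrt\Delta}w)=\ee^{-t\lambda}\Lambda(w)\qquad(w\in L^1(S),\ t>0).
\end{equation}

For $w\in C_c^\infty(S)$, the wave $w_\sigma=\cos(\sigma\sqrt\Delta)w$ is smooth and compactly supported. Integration by parts shows that the even function $y(\sigma)=\Lambda(w_\sigma)$ solves $y''=-\lambda^2y$. Hence $\Lambda(w_\sigma)=\cos(\sigma\lambda)\Lambda(w)$. By finite propagation speed, the Cauchy--Schwarz inequality and \eqref{eq:coord}, $\|w_\sigma\|_1$ grows at most exponentially in $|\sigma|$. We may therefore integrate against $(4\pi t)^{-1/2}\ee^{-\sigma^2/4t}\dd\sigma$ and obtain
\[
\Lambda(\ee^{-t\Delta}w)=\ee^{-t\lambda^2}\Lambda(w).
\]
This extends to all $w\in L^1(S)$ by density. The subordination formula
\[
\ee^{-t\sqrt\Delta}=\int_0^\infty\ee^{-t^2\Delta/4\sigma}\,\frac{\ee^{-\sigma}}{\sqrt{\pi\sigma}}\dd\sigma
\]
now shows that $\ee^{-t\sqrt\Delta}$ is contractive on $L^1(S)$ and that \eqref{eq:poisson} holds.

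By the spectral theorem,
\[
F-\ee^{-\sqrt\Delta}F=\int_0^1\ee^{-t\sqrt\Delta}f\dd t,
\]
and the integral converges absolutely in $L^1(S)$. Applying $\Lambda$ and \eqref{eq:poisson} gives $(1-\ee^{-\lambda})\Lambda(F)=\lambda^{-1}(1-\ee^{-\lambda})\Lambda(f)$, that is,
\[
\int_Sfg_\lambda\dd\rho=\int_SF\,\lambda g_\lambda\dd\rho.
\]
Let $\lambda\to0^+$. Then $g_\lambda\to g_0$ pointwise, and locally boundedly by \eqref{eq:g1}, so the left side tends to $\int fg_0\dd\rho$. The functions $\lambda g_\lambda$ tend to $0$ pointwise and are uniformly bounded by \eqref{eq:g2}. Since $F\in L^1(S)$, the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We claim that $X_jg_0$ is not constant. If it were equal to a constant $c$, we would have $g_0(\exp tX_j)=1+ct$. For $t\ge0$ the point $\exp tX_j$ has $u\ge0$, so $D\ge\cosh^2(r/2)$ there, and $r\to\infty$ as $t\to+\infty$. By \eqref{eq:g1}, this forces $1+ct\to0$, which is impossible.

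Consequently there is $a\in C_c^\infty(S)$ with
\[
\int_Sa\dd\rho=0,\qquad\int_Sa\,X_jg_0\dd\rho\ne0.
\]
By Lemma \ref{lem:compact}, $a$ is a multiple of an atom. Put $F=\Rz_j^*a\in L^2(S)$. For every $w$ in the domain of $\sqrt\Delta$,
\[
\langle F,\sqrt\Delta w\rangle=\langle a,X_jw\rangle=\langle-X_ja,w\rangle.
\]
So $F$ is in that domain, and $\sqrt\Delta F=-X_ja\in C_c^\infty(S)$. Since
\[
\int_S(-X_ja)\,g_0\dd\rho=\int_Sa\,X_jg_0\dd\rho\ne0,
\]
Lemma \ref{lem:obstruction} shows that $\Rz_j^*a\notin L^1(S)$.
\end{proof}

\subsection{\texorpdfstring{$L^\infty$--$\BMO$}{Linfty-BMO} unboundedness of \texorpdfstring{$\Rz_j$}{Rj}}
The same function $a$ gives the last assertion.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $R\in\admis$ contain the support of $a$, and put $g_s=\mathbf 1_{B_s}\sgn(\Rz_j^*a)$, where $\sgn\zeta=\zeta/|\zeta|$ and $\sgn0=0$. Then $g_s\in L^2(S)$ and $\|g_s\|_\infty\le1$. Since $a$ has mean zero,
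\[
\int_{B_s}|\Rz_j^*a|\dd\rho=\bigl\langle a,\Rz_jg_s-(\Rz_jg_s)_R\bigr\rangle\le\|a\|_\infty\,\rho(R)\,\|\Rz_jg_s\|_{\BMO}.
\]
The left side tends to infinity with $s$, and hence so does $\|\Rz_jg_s\|_{\BMO}$.
\end{proof}

\begin{remark}
The only properties of $\admis$ used in this section are Theorem \ref{thm:CZ}(a), (f) and Lemma \ref{lem:compact}. Theorem \ref{thm:main} therefore holds for the spaces $H^1$ and $\BMO$ defined by any family of bounded Borel sets with these properties.
\end{remark}

\end{document}
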